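\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title[Integral tests for perpetual integrals]{Which L\'evy Processes Have an Integral Test for Perpetual Integrals?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the transient L\'evy processes $\xi$ in $\R^d$ for which finiteness of $\int_0^\infty f(\xi_t)\,dt$ is decided by a condition $\int f\,dm<\infty$, where the measure $m$ does not depend on $f$. For non-negative $f$ in the H\"older class $C^\alpha$, $\alpha>0$, such a measure exists if and only if $\xi$ lives on a line, has finite non-zero mean, and either is lattice or has a characteristic exponent satisfying
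$$\liminf_{\theta\to\infty}\theta^\alpha|\Psi(\theta)|>0.$$
For positive mean, the test $\int_0^\infty f(x)\,dx<\infty$ is valid on $C^\alpha$ if and only if
$$\int_1^\infty \sup_{1\le\theta\le r}\frac1{|\Psi(\theta)|}\,\frac{dr}{r^{1+\alpha}}<\infty.$$
This condition is also necessary and sufficient for the key renewal theorem to hold for all integrable $f\in C^\alpha$. We find the exact range of validity of this test for bounded and for locally bounded $f$ as well. The main tools are a renewal theorem on shrinking intervals, a Calder\'on--Zygmund decomposition and an energy estimate.
\end{abstract}

\maketitle

The perpetual integral
$$I(f)=\int_0^\infty f(\xi_t)\,dt,\qquad f\ge0,$$
of a L\'evy process $\xi$ is the lifetime of a time change of $\xi$, and its finiteness governs explosion for stochastic equations and branching processes. D\"oring and Kyprianou \cite{DK} showed that if $\xi$ has local times and finite positive mean, then $I(f)<\infty$ exactly when $\int_0^\infty f(x)\,dx<\infty$. They asked whether local times matter. We address the general question behind this: for which L\'evy processes is there an integral test at all, and when is it given by Lebesgue measure?

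\smallskip
All integrands will be locally bounded, so that $\{I(f)<\infty\}$ has probability $0$ or $1$ by the Hewitt--Savage law, as in \cite{DK}. Call a Borel measure $m$ an \emph{integral test} for $\xi$ on a class of functions if, for every non-negative $f$ in the class,
$$\P\big(I(f)<\infty\big)=1\qquad\Longleftrightarrow\qquad\int f\,dm<\infty .$$
For $\alpha>0$ let $\ell=\lceil\alpha\rceil-1$. We write $C^\alpha$ for the functions with bounded derivatives of orders $0,\dots,\ell$ whose derivatives of order $\ell$ are uniformly $(\alpha-\ell)$-H\"older. Thus $C^1$ consists of the bounded Lipschitz functions. For a real process we write $\E e^{i\theta\xi_t}=e^{-t\Psi(\theta)}$, and call $\xi$ \emph{lattice} if it takes its values in $a\Z$ for some $a>0$.

\begin{theorem}\label{A}
Let $\xi$ be any transient L\'evy process in $\R^d$.

\smallskip
\textup{(a)} For $\alpha>0$, there is an integral test for $\xi$ on $C^\alpha$ if and only if $\xi$ takes its values in a line and, as a real process, has finite non-zero mean and either is lattice or satisfies
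\begin{equation}
\liminf_{\theta\to\infty}\theta^\alpha|\Psi(\theta)|>0.\tag{W$_\alpha$}\label{W}
\end{equation}

\textup{(b)} There is an integral test for $\xi$ on the locally bounded Borel functions if and only if $\xi$ takes its values in a line, has finite non-zero mean, and either is lattice or has local times. The same holds for the class of continuous functions.
\end{theorem}

The test in (a) is written down in \eqref{m} below. Even for non-lattice processes it cannot always be replaced by Lebesgue measure. That requires the stronger condition
\begin{equation}
\int_1^\infty \sup_{1\le\theta\le r}\frac1{|\Psi(\theta)|}\,\frac{dr}{r^{1+\alpha}}<\infty .\tag{D$_\alpha$}\label{D}
\end{equation}
Let $\P^x$ be the law of $x+\xi$, and let $U(dy)=\int_0^\infty\P(\xi_t\in dy)\,dt$ be the potential measure.

\begin{theorem}\label{B}
Let $\xi$ be a real L\'evy process with mean $\mu\in(0,\infty)$, and consider the equivalence
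\begin{equation}
\P^x\big(I(f)<\infty\big)=1\qquad\Longleftrightarrow\qquad\int_0^\infty f(y)\,dy<\infty.\tag{T}\label{T}
\end{equation}
Each entry of the following table is necessary and sufficient for \eqref{T} to hold for every non-negative $f$ of the given class and the given starting points. The exceptional Lebesgue null set in the last column may depend on $f$.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
class of $f$ & every $x$ & almost every $x$\\ \hline
locally bounded Borel & $\xi$ has local times & $\xi$ has local times\\
bounded Borel & $U$ is not singular & (W$_0$)\\
$C^\alpha$, $\alpha>0$ & \eqref{D} & \eqref{W}
\end{tabular}
\end{center}
\end{theorem}

The classes are translation invariant, so ``every $x$'' may be replaced by ``$x=0$''. Condition (W$_0$) is Cram\'er's strong non-lattice condition. Our estimates also determine when smoothness can replace direct Riemann integrability in the key renewal theorem.

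\begin{theorem}\label{C}
Let $\xi$ be a real L\'evy process with mean $\mu\in(0,\infty)$ and let $\alpha>0$. Then
$$\lim_{x\to\infty}\int f(y-x)\,U(dy)=\frac1\mu\int f(y)\,dy$$
for all integrable $f\in C^\alpha$ if and only if \eqref{D} holds.
\end{theorem}

The three theorems cover random walks $(S_n)$ and sums $\sum_nf(S_n)$. It suffices to apply them to the compound Poisson process with $\Psi(\theta)=1-\E e^{i\theta S_1}$, whose potential measure is the renewal measure of the walk.

\begin{example}
Let $\xi$ be compound Poisson with jumps $1$ and $\gamma$, each at rate one, where $\gamma>0$ is irrational with continued fraction denominators $q_n$. Then
$$\eqref{W}\iff\sup_n\frac{q_{n+1}^2}{q_n^\alpha}<\infty,\qquad\qquad \eqref{D}\iff\sum_n\frac{q_{n+1}^2}{q_n^\alpha}<\infty .$$
Indeed, for integers $q\ge1$ and $|h|\le\pi$ we have $\operatorname{Re}\Psi(2\pi q+h)\ge c\operatorname{dist}(q\gamma,\Z)^2$. The modulus of $\Psi$ attains this order at the $h$ of least modulus for which $\gamma(2\pi q+h)\equiv-h$ modulo $2\pi$. It remains to recall that $\min_{1\le q\le r}\operatorname{dist}(q\gamma,\Z)\asymp1/q_{n+1}$ for $q_n\le r<q_{n+1}$.

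For $\gamma=\sqrt2$ there are therefore three regimes. If $\alpha>2$, then \eqref{T} holds on $C^\alpha$. If $\alpha=2$, there is an integral test, but \eqref{T} fails. If $\alpha<2$, there is no integral test. For a Liouville number $\gamma$ there is no test on any $C^\alpha$.
\end{example}

Here is how these results relate to earlier work.

\smallskip
(i) Sufficiency in the first row of the table is the theorem of \cite{DK}. Sufficiency of non-singularity is a quick consequence of Stone's decomposition \cite{Stone}, and the lattice case is essentially due to Chung and Derman \cite{CD}. We include a short proof of these three facts and claim no novelty for them. Monotone integrands were treated by Erickson and Maller \cite{EM}.

\smallskip
(ii) The closest results are those of Kolb and Savov \cite{KS}, extended to Markov processes by Baguley, D\"oring and Kyprianou \cite{BDK}. They show that $I(f)<\infty$ if and only if $f$ is $U$-integrable outside some transient set. This set depends on $f$, so the criterion does not say when an integral test exists. Kolb and Savov also disprove \eqref{T} for a class of driftless subordinators, using an unbounded $f$. Our argument for the necessity of local times extends their example.

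\smallskip
(iii) For indicator functions of lattice sets and the simple random walk, the question of a criterion by weights was studied by Bucy \cite{Bucy}.

\smallskip
(iv) Condition \eqref{W} has been used, together with higher moments, to bound the remainder in the renewal theorem; see Carlsson \cite{Carlsson} and Boyer \cite{Boyer}. Under an exponential moment, Boyer shows that it holds for \emph{some} $\alpha$ if and only if convolution with the remainder preserves the Schwartz space. Here the exponent $\alpha$ is matched exactly with the regularity of $f$, and only a first moment is used.

\begin{rem}
For bounded Borel functions, Theorem \ref{B} settles the validity of \eqref{T}, but we do not classify tests by other measures. For non-lattice processes with finite positive mean, the proofs show that (W$_0$) is necessary for the existence of such a test and that non-singularity of $U$ is sufficient.
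\end{rem}

\section*{Notation and Known Facts}

Positive constants $c,C$ may depend on $\xi$, $\alpha$, $m$ and on fixed cutoff functions. We write $m(g)=\int g\,dm$ and $Ug(x)=\int g(x+y)\,U(dy)=\E^xI(g)$. The usual norm of $C^\alpha$ is $\|\cdot\|_\alpha$. To treat $\alpha=0$ at the same time, $C^0$ denotes the bounded \emph{Borel} functions with the supremum norm. A locally finite sum of functions with $\|g_j\|_\alpha\le1$ and boundedly overlapping supports has $C^\alpha$ norm bounded in terms of the overlap.

Put $Q_r=[-r,r]^d$ and $V(r)=U(Q_r)$, so that $0<V(r)<\infty$ and $V(r)\to\infty$. For compact $K$ the strong Markov property gives
\begin{equation}\label{hit}
\sup_xU(x+K)\le U(K-K),\qquad \P^x(\xi\text{ hits }K)\,V(r)\le U(K+Q_r-x).
\end{equation}
In particular $V(2r)\le4^dV(r)$. The Markov property gives Kac's formula
\begin{equation}\label{kac}
\E^x\big[I(g)^2\big]=2\,U(g\,Ug)(x).
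\end{equation}
We combine it with two consequences of the Cauchy--Schwarz inequality: if $Y\ge0$ and $0<\E Y<\infty$, then
\begin{equation}\label{pz}
\P\big(Y\ge\tfrac12\E Y\big)\ge\frac{(\E Y)^2}{4\E Y^2},\qquad\E[Y\wedge1]\ge\frac{(\E Y)^2}{\E Y+\E Y^2}.
\end{equation}

Let $\nu$ be the law of $\xi$ at an independent standard exponential time. Since $U=\sum_{n\ge1}\nu^{*n}$, renewal theory for random walks applies to $U$. In (R2)--(R4), $\xi$ is real with mean $\mu\in(0,\infty)$.
\begin{itemize}
\item[(R1)] If $\xi$ is transient, then $U(x+K)\to0$ as $|x|\to\infty$ for all compact $K$, unless $\xi$ takes its values in a line and has finite non-zero mean. This is the renewal theorem of Port and Stone \cite{PS}, applied on the closed group generated by the support of $\nu$.
\item[(R2)] If $\xi$ is non-lattice, then $U(x+J)\to|J|/\mu$ as $x\to+\infty$ for every bounded interval $J$. If $\xi$ generates $a\Z$, then $U(\{x\})\to a/\mu$ as $x\to+\infty$ in $a\Z$. See \cite[Chapter XI]{Feller}.
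\item[(R3)] If $U$ is not singular, it is the sum of a finite measure and a measure with a bounded density that tends to $1/\mu$ at $+\infty$ \cite{Stone}.
\item[(R4)] $\xi$ has local times if and only if $\nu$ has a bounded density \cite[Theorems II.16 and V.1]{Bertoin}. By (R3) and $U=\nu+\nu*U$, this holds if and only if $U$ has a bounded density.
\end{itemize}
We write $\P^p$ for the law of the real process started with the standard Gaussian density $p$. Its expected occupation measure has density $w=p*U$. By \eqref{hit}, $w$ is bounded, and in the non-lattice case $w(x)\to1/\mu$ as $x\to+\infty$ by (R2).

Finally we restate the two arithmetic conditions. For $t>0$ and $k\in\Z$ let
$$\rho(t)=\inf\{\theta\ge1:|\Psi(\theta)|\le1/t\},\qquad\kappa_k=2^k\rho(2^k)^{-\alpha},$$
with $\inf\emptyset=\infty$. The function $\rho$ is non-decreasing, and $\rho(t)\le r$ exactly when $\sup_{1\le\theta\le r}1/|\Psi(\theta)|\ge t$. The zeros of $\Psi$ form a group, which is non-trivial exactly in the lattice case. So \eqref{W} excludes lattice processes and amounts to $|\Psi(\theta)|\ge c|\theta|^{-\alpha}$ for all $|\theta|\ge1$. By Fubini's theorem, the integral in \eqref{D} equals $\alpha^{-1}\int_0^\infty\rho(t)^{-\alpha}dt$. Hence, for $\alpha>0$,
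\begin{equation}\label{kappa}
\eqref{W}\iff\sup_k\kappa_k<\infty,\qquad\qquad\eqref{D}\iff\sum_k\kappa_k<\infty .
\end{equation}

\section*{Proofs of Necessity}

We begin by turning the existence of a test into a statement about compactly supported functions. A sequence $(g_j)$ is \emph{admissible} if the $g_j$ are smooth, non-negative and compactly supported, $\sup_j\|g_j\|_\alpha<\infty$, and each compact set meets only finitely many of their supports.

\begin{lemma}\label{hump}
Let $m$ be an integral test on $C^\alpha$, $\alpha\ge0$, for a transient L\'evy process. Then $m$ is finite on compact sets, and for admissible $(g_j)$ we have $m(g_j)\to0$ if and only if $I(g_j)\to0$ in probability.
\end{lemma}

\begin{proof}
The first claim holds because $I(g)<\infty$ for bounded compactly supported $g$. Suppose $m(g_j)\to0$ but $\P(I(g_j)>c)>c$ along a subsequence. Thin it so that the supports are disjoint and $\sum m(g_j)<\infty$. Then $f=\sum g_j$ lies in $C^\alpha$, $m(f)<\infty$ and $\P(I(f)=\infty)\ge c$, which is impossible. If instead $I(g_j)\to0$ in probability but $m(g_j)>c$ along a subsequence, thin it so that the supports are disjoint and $\sum I(g_j)<\infty$ almost surely. Again $\sum g_j$ violates the test.
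\end{proof}

The first obstruction appears at large scales. A visit to a large cube takes a long time, so the number of cubes visited is much smaller than the total time spent in them.

\begin{lemma}\label{line}
If a transient L\'evy process in $\R^d$ has an integral test $m$ on $C^\alpha$ for some $\alpha\ge0$, then it takes its values in a line and has finite non-zero mean.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Vm}
V(r)\le Cm(Q_r)\qquad\text{for all large }r.
\end{equation}
Otherwise there are $r_j\to\infty$ with $m(Q_{r_j})/V(r_j)\to0$. Choose $s_j\to\infty$ with $V(s_j+1)=o(V(r_j))$, and an admissible sequence with
$$1_{Q_{r_j/2}\setminus Q_{s_j+1}}\le V(r_j)\,g_j\le1_{Q_{r_j}\setminus Q_{s_j}}.$$
Then $m(g_j)\to0$, $\E I(g_j)\ge4^{-d}-o(1)$, and $Ug_j\le4^d$ by \eqref{hit}. By \eqref{kac} and \eqref{pz}, $I(g_j)$ does not tend to $0$ in probability. This contradicts Lemma \ref{hump}.

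Now suppose the conclusion fails, so that $U(x+K)\to0$ by (R1). Fix a smooth $\psi\ge0$ supported in $Q_1$ with $\sum_{z\in\Z^d}\psi(\cdot-z)=1$. For $R\ge1$ let $\psi_z(x)=\psi(x/R-z)$, $K_z=Rz+Q_R$ and $\pi_z=\P(\xi\text{ hits }K_z)$. By \eqref{hit},
$$\pi_z\le U(Rz+Q_{2R})/V(R).$$
For fixed $R$ this tends to $0$ as $|z|\to\infty$, and Lemma \ref{hump} gives $m(\psi_z)\to0$. Let $Z_r=\{z:K_z\cap Q_r\ne\emptyset\}$. For large $r$, \eqref{Vm} yields
$$\sum_{z\in Z_r}\pi_z\le\frac{5^dV(4r)}{V(R)}\le\frac{Cm(Q_r)}{V(R)},\qquad\sum_{z\in Z_r}m(\psi_z)\ge m(Q_r),$$
with $C$ independent of $R$. Discard the finitely many $z\in\Z^d$ for which $m(\psi_z)>1$ or $K_z$ meets $Q_R$. Since $m(Q_r)\to\infty$, for large $r$ the rest of $Z_r$ contains at least $m(Q_r)/4$ disjoint groups, over each of which $\sum m(\psi_z)\in[1,2]$. Over one of these groups $\sum\pi_z\le C/V(R)$. Let $g_R$ be the sum of the $\psi_z$ in that group. The sequence $g_1,g_2,\dots$ is admissible, $m(g_R)\ge1$, and $\P(I(g_R)>0)\le C/V(R)\to0$. This contradicts Lemma \ref{hump}.
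\end{proof}

If $\xi$ lives on a line, a test on $\R^d$ gives a test on the line by orthogonal projection, and a test on the line is a test on $\R^d$. A test on any of the classes in Theorem \ref{A} is a test on $C^\alpha$. After a reflection we may therefore assume, \emph{for the rest of the paper, that $\xi$ is real with mean $\mu\in(0,\infty)$}.

\begin{proof}[Proof of Theorems \ref{A}\textup{(b)} and \ref{B}, Necessity of Local Times and of Non-Singularity]
Suppose $\xi$ has no local times. Then $V(\eta)/\eta\to\infty$ as $\eta\downarrow0$. Otherwise, by \eqref{hit}, there would be arbitrarily small $\eta$ for which all intervals of length $\eta$ have $U$-measure at most $C\eta$, and $U$ would have a bounded density, contrary to (R4).

By \eqref{hit}, the $\P^p$-probability of hitting $[j-\eta,j+\eta]$ is at most $C\eta/V(\eta)$. Choose $\eta_j<1/2$ so that these probabilities are summable over $j\ge1$, and let $f$ be a sum of smooth bumps of integral one, one in each interval. Then $\int_0^\infty f=\infty$, while $I(f)<\infty$ $\P^p$-almost surely. So \eqref{T} fails for almost every $x$.

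If $\xi$ is also non-lattice, \eqref{hit} and (R2) give
$$\limsup_{x\to\infty}\P\big(\xi\text{ hits }[x-\eta,x+\eta]\big)\le\frac{4\eta}{\mu V(\eta)}.$$
The support of any test $m$ is unbounded above, because $\xi_t\to+\infty$. We can thus repeat the construction around points $x_j\to\infty$ of this support, with bumps of $m$-integral one. Hence there is no test on the continuous functions.

Finally, suppose $U$ is carried by a Lebesgue null set $B$. Then $I(1_{B\cap(j,\infty)})=\infty$ almost surely. By inner regularity there is a compact $K_j\subset B\cap(j,\infty)$ with $\P(I(1_{K_j})\ge1)\ge1/2$. Choose smooth $g_j$, compactly supported in $(j,\infty)$, with $1_{K_j}\le g_j\le1$ and $\int g_j\le1/j$. By Lemma \ref{hump} with $\alpha=0$, \eqref{T} fails at $x=0$ for some bounded $f$.
\end{proof}

The second obstruction appears at small scales. Write $\fr y=\operatorname{dist}(y/2\pi,\Z)$. Up to times of order $1/|\Psi(\theta)|$, the process stays near the lattice $(2\pi/\theta)\Z$.

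\begin{lemma}\label{res}
For $N\ge1$, $T>0$ and $\theta\in\R$,
$$\P\Big(\sup_{t\le T}\fr{\theta\xi_t}>1/N\Big)\le CN^2T|\Psi(\theta)|.$$
\end{lemma}

\begin{proof}
We may assume $\eta:=T|\Psi(\theta)|\le1$. The martingale $M_t=e^{i\theta\xi_t+t\Psi(\theta)}$ satisfies $\E|M_T-1|^2=e^{2T\operatorname{Re}\Psi(\theta)}-1\le C\eta$, and $|M_t-e^{i\theta\xi_t}|\le C\eta$ for $t\le T$. Doob's inequality gives $\E\sup_{t\le T}|e^{i\theta\xi_t}-1|^2\le C\eta$. Now use $|e^{iy}-1|\ge4\fr y$.
\end{proof}

Fix a smooth even $\omega$ with $1_{[-1,1]}\le\omega\le1_{[-2,2]}$. Given $\theta\ge1$ and an integer $N\ge10$, the \emph{comb} with phase $s$, centre $z$ and length $L\ge2\pi$ is the smooth function
$$g(x)=(N\theta)^{-\alpha}\,\omega\big(N\fr{\theta x-s}\big)\,\omega\Big(\frac{x-z}L\Big).$$
Its $j$th derivative is bounded by $C_j(N\theta)^{j-\alpha}$. Thus, uniformly in all parameters,
\begin{equation}\label{comb}
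\|g\|_\alpha\le C,\qquad\int g\asymp(N\theta)^{-\alpha}L/N .
\end{equation}

\begin{proof}[Proof of Theorems \ref{A}\textup{(a)} and \ref{B}, Necessity of \eqref{W}]
Let $\alpha\ge0$ and suppose \eqref{W} fails. For each $N$ choose $\theta=\theta_N\ge1$ with $\theta^\alpha|\Psi(\theta)|\le N^{-5-\alpha}$, and put $T=T_N=N(N\theta)^\alpha$. Then $T\ge N$ and $T|\Psi(\theta)|\le N^{-4}$.

For Theorem \ref{B}, let $g_N$ be the comb with phase $0$, centre $3T_N$ and length $T_N$. It is supported in $[T_N,5T_N]$ and $\int g_N\ge c$. Let $f$ be the sum of the $g_N$ along a subsequence with disjoint supports and $\sum1/N<\infty$. Then $f\in C^\alpha$ and $\int_0^\infty f=\infty$. By the Borel--Cantelli lemma, almost every $x$ satisfies $\fr{\theta_Nx}>3/N$ for all large $N$ in the subsequence. Fix such an $x$. By Lemma \ref{res} and the strong law, almost surely, for all large $N$,
$$\fr{\theta_N\xi_t}\le1/N\ \text{ for }t\le10T_N/\mu,\qquad x+\xi_t>5T_N\ \text{ for }t>10T_N/\mu .$$
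So $x+\xi$ meets only finitely many of the supports, and \eqref{T} fails at $x$.

For Theorem \ref{A}(a), suppose in addition that $\xi$ is non-lattice and that $m$ is a test on $C^\alpha$. Let $g_{N,i}$, $0\le i<N$, be the combs with phases $s_i=2\pi i/N$, length $T$ and a common centre $z$. Put $G_N(x)=T^{-1}\omega((x-z)/T)$ and
$$S_i=\{x:|x-z|\le(2+2\mu)T,\ \fr{\theta x-s_i}\le3/N\}.$$
Each $S_i$ is covered by at most $CT\theta$ intervals of length $12\pi/(N\theta)$. By (R2) we can choose $z=z_N\ge3T$ so large that
$$\E I(G_N)\ge1/\mu,\qquad U(S_i)\le CT/N\quad\text{for all }i.$$
Since $UG_N\le C$ by \eqref{hit}, formulas \eqref{kac} and \eqref{pz} show that no subsequence of $I(G_N)$ tends to $0$ in probability. Hence $\liminf m(G_N)>0$ by Lemma \ref{hump}. As $\sum_ig_{N,i}\ge NG_N$, there is $i=i(N)$ with $m(g_{N,i})\ge m(G_N)$.

For large $N$, Lemma \ref{res} and the strong law show that the process, started anywhere in the support of $g_{N,i}$, stays in $S_i$ for time $T$ with probability at least $1/2$. By the strong Markov property,
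$$\P\big(I(g_{N,i})>0\big)\le2U(S_i)/T\le C/N.$$
The admissible sequence $(g_{N,i(N)})$ contradicts Lemma \ref{hump}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}, Necessity of \eqref{D}]
Suppose $\sum\kappa_k=\infty$. Then all $\theta_k=\rho(2^k)$ are finite, and $|\Psi(\theta_k)|\le2^{-k}$. Fix a large $N$ and put $T_k=N^{-4}2^k$. For large $k$ let $g_k$ be the comb with frequency $\theta_k$, phase $0$, centre $3\mu T_k$ and length $\mu T_k$. It is supported in $[\mu T_k,5\mu T_k]$, and no point lies in more than three of these intervals. Put
$$a_k=T_k(N\theta_k)^{-\alpha}=N^{-4-\alpha}\kappa_k,$$
so that $\int g_k\le Ca_k/N$ by \eqref{comb}. By Lemma \ref{res} and the strong law, for all large $k$ it has probability at least $3/4$ that $\xi_t\in[2\mu T_k,4\mu T_k]$ and $\fr{\theta_k\xi_t}\le1/N$ for all $t\in[5T_k/2,7T_k/2]$. On this event $I(g_k)\ge a_k$.

We can choose a finite range of $k$, as far out as we like, over which $a:=\sum a_k\ge1$. The function $G_N=a^{-1}\sum g_k$, summed over this range, satisfies
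$$\|G_N\|_\alpha\le C,\qquad\int G_N\le C/N,\qquad\E\big[I(G_N)\wedge1\big]\ge3/4 .$$
By Lemma \ref{hump}, Lebesgue measure on $(0,\infty)$ is not a test on $C^\alpha$.

For Theorem \ref{C}, choose $N_j$ with $\sum_j\int G_{N_j}<\mu/2$, and place the supports so that those of $G_{N_j}(\cdot+j)$ are disjoint and tend to infinity. Then $f=\sum_jG_{N_j}(\cdot+j)$ lies in $C^\alpha$ and $\mu^{-1}\int f<1/2$, whereas $Uf(-j)\ge3/4$ for all $j$.
\end{proof}

\section*{Proofs of Sufficiency}

The cases which need no smoothness follow at once from classical renewal theory.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}, Sufficiency in the Classical Cases]
Suppose that $\xi$ is lattice, or that $\xi$ has local times, or that $U$ is not singular and $f$ is bounded. In the first case let $m$ be counting measure on the positive points of the lattice generated by $\xi$. Otherwise let $m$ be Lebesgue measure on $(0,\infty)$. Fix a large $x_0$ and put $g_j=f1_{[x_0,j]}$. By (R2)--(R4),
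$$Ug_j(0)\ge c\,m(g_j),\qquad Ug_j(y)\le C(1+m(g_j)),$$
where $C$ may depend on $f$, and $y$ is restricted to the lattice in the first case. If $m(f)<\infty$, then $\E I(f1_{[x_0,\infty)})<\infty$, and $I(f)<\infty$ because $\xi_t\to+\infty$. If $m(f)=\infty$, then \eqref{kac} and \eqref{pz} give $\P(I(f)=\infty)>0$, and this probability is one by the zero-one law.
\end{proof}

In the remaining cases $U$ may be singular, and pointwise bounds on $Ug$ are replaced by an energy bound. This is where the exponent in \eqref{W} meets the regularity of the integrand. Inequality \eqref{gn} is a case of the Gagliardo--Nirenberg inequalities (see \cite{BM}); its proof is short enough to include.

\begin{lemma}\label{energy}
Assume \eqref{W} with $\alpha\ge0$. If $g\ge0$ has compact support, $\|g\|_\alpha\le1$ and $b=\int g$, then
$$\int g(x)\,Ug(x)\,dx\le C(b+b^2).$$
\end{lemma}

\begin{proof}
Write $\hat g(\theta)=\int e^{-i\theta x}g(x)\,dx$. We claim that
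\begin{equation}\label{gn}
\int|\theta|^\alpha|\hat g(\theta)|^2\,d\theta\le Cb .
\end{equation}
For $\alpha=0$ this follows from Plancherel's theorem. For $\alpha>0$, the differences of order $\ell+1$ satisfy
$$|\Delta_h^{\ell+1}g(x)|\le C\sum_{i=0}^{\ell+1}\min\big(|h|^\alpha,g(x+ih)\big).$$
By Plancherel's theorem, the left side of \eqref{gn} is a constant multiple of
$$\iint|\Delta_h^{\ell+1}g(x)|^2\frac{dh\,dx}{|h|^{1+\alpha}}\le C\iint\min\big(|h|^{2\alpha},g(x)^2\big)\frac{dh\,dx}{|h|^{1+\alpha}}=C'b .$$
Another application of Plancherel's theorem, to the resolvent, gives
$$\int g\,Ug\,dx=\lim_{q\downarrow0}\frac1{2\pi}\int|\hat g(\theta)|^2\operatorname{Re}\frac1{q+\Psi(\theta)}\,d\theta .$$
The range $|\theta|\le1$ contributes at most $Cb^2$, by $|\hat g|\le b$ and the Chung--Fuchs criterion \cite[Theorem I.17]{Bertoin}. On $|\theta|\ge1$ we have $|q+\Psi(\theta)|^{-1}\le C|\theta|^\alpha$, and \eqref{gn} applies.
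\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, Sufficiency of \eqref{W}]
Let $\alpha\ge0$ and $0\le f\in C^\alpha$. If $\int_0^\infty f<\infty$, then $\E^pI(f1_{(0,\infty)})=\int_0^\infty wf<\infty$, so $I(f)<\infty$ from almost every starting point.

Suppose $\int_0^\infty f=\infty$, and choose $x_0$ with $w\ge1/(2\mu)$ on $[x_0,\infty)$. Smooth cutoffs give functions $0\le g_j\le f$, compactly supported in $[x_0,\infty)$, with bounded $C^\alpha$ norms and $b_j=\int g_j\to\infty$. By \eqref{kac} and Lemma \ref{energy},
$$\E^pI(g_j)\ge b_j/(2\mu),\qquad\E^p\big[I(g_j)^2\big]=2\int w\,g_j\,Ug_j\,dx=O(b_j^2).$$
Thus $\P^p(I(f)=\infty)>0$ by \eqref{pz}. The function $v(x)=\P^x(I(f)=\infty)$ takes values in $\{0,1\}$ and satisfies $v(x)=\int v(x+y)\,\nu(dy)$. Since $\xi$ is non-lattice, the Choquet--Deny theorem \cite[Section XI.9]{Feller}, applied to mollifications of $v$, shows that $v$ is constant almost everywhere. The constant must be $1$.
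\end{proof}

A fixed starting point is harder, because the process has to produce the smoothing itself. \emph{From now on $\alpha>0$ and \eqref{W} holds.} Define $\eps_k>0$ by
$$\eps_k^\alpha=\sum_{j\le k}4^{j-k}\rho(2^j)^{-\alpha}.$$
Then $2^k\eps_k^\alpha=\sum_{j\le k}2^{j-k}\kappa_j$, so \eqref{kappa} gives
\begin{equation}\label{eps}
\sup_k2^k\eps_k^\alpha<\infty,\qquad\text{and}\qquad\sum_k2^k\eps_k^\alpha<\infty\ \text{ under \eqref{D}}.
\end{equation}
Fix a smooth $\chi$ with $1_{[1/8,8]}\le\chi\le1_{[1/16,16]}$ and an integer $n>2+2/\alpha$. Put
$$W_k(dy)=\int_0^\infty\chi(2^{-k}t)\,\P(\xi_t\in dy)\,dt,\qquad\Lambda_k(\theta)=2^k\big(1+2^k|\Psi(\theta)|\big)^{-n}.$$
The next lemma says that, at times of order $2^k$, the potential measure resembles Lebesgue measure down to the scale $\eps_k$.

\begin{lemma}\label{local}
\textup{(a)} For $k\ge0$ and $r\ge1$,
$$\Big|\int e^{i\theta y}\,W_k(dy)\Big|\le C\Lambda_k(\theta),\qquad\int_{1\le|\theta|\le r}\Lambda_k(\theta)\,d\theta\le Cr\eps_k .$$
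\textup{(b)} There are $A$ and $k_0$ such that, for $k\ge k_0$ and every interval $J$ with $A\eps_k\le|J|\le1$,
$$W_k(J)\le\frac{2|J|}\mu,\qquad\text{and}\qquad W_k(J)\ge\frac{|J|}{2\mu}\ \text{ if }J\subset[\mu2^{k-3},\mu2^{k+3}].$$
\end{lemma}

\begin{proof}
(a) We have $\int e^{i\theta y}W_k(dy)=2^k\tilde\chi(2^k\Psi(\theta))$, where $\tilde\chi(z)=\int\chi(t)e^{-tz}dt$. Integration by parts gives $|\tilde\chi(z)|\le C(1+|z|)^{-n}$ for $\operatorname{Re}z\ge0$. This is the first bound.

Since $\Psi(h)=-i\mu h+o(h)$ at $0$ and $\Psi$ has no other zero,
\begin{equation}\label{lin}
|\Psi(h)|\ge c|h|\qquad\text{for }|h|\le1 .
\end{equation}
Consider $E_t=\{\theta\in[1,r]:|\Psi(\theta)|\le1/t\}$. If this set is non-empty, then $\rho(t/4)\le r$, and $[1,r]$ is covered by at most $2r/\rho(t/4)$ half-open intervals of length $\rho(t/4)$. Let $h$ be the distance between two points of $E_t$ in the same interval. The function $|\Psi|^{1/2}$ is even and subadditive \cite[Section 7]{BF}, so $|\Psi(h)|\le4/t$. As $h<\rho(t/4)$, this forces $h<1$, and then $h\le C/t$ by \eqref{lin}. Therefore
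$$|E_t|\le\frac{Cr}{t\,\rho(t/4)} .$$
Now $\Lambda_k\le C2^k\sum_{i\ge0}2^{-in}1_{\{|\Psi|\le2^{i-k}\}}$, and $1/\rho(2^j)\le4^{(k-j)/\alpha}\eps_k$ for $j\le k$. Hence
$$\int_{1\le|\theta|\le r}\Lambda_k\,d\theta\le Cr\sum_{i\ge0}\frac{2^{-i(n-1)}}{\rho(2^{k-i-2})}\le Cr\eps_k\sum_{i\ge0}2^{-i(n-1-2/\alpha)}\le Cr\eps_k .$$

(b) Let $\phi$ be continuous and integrable, with $\hat\phi$ compactly supported. For $0<\delta\le1$,
$$\frac1\delta\int\phi\Big(\frac{y-x}\delta\Big)W_k(dy)=\frac1{2\pi}\int\hat\phi(\delta\theta)\,e^{-i\theta x}\,2^k\tilde\chi\big(2^k\Psi(\theta)\big)\,d\theta .$$
By (a), the range $|\theta|\ge1$ contributes at most $C_\phi\eps_k/\delta$ in modulus. In the range $|\theta|\le1$ substitute $\theta=2^{-k}v$. Then $2^k\Psi(2^{-k}v)\to-i\mu v$, and by \eqref{lin} the new integrand is dominated by $C_\phi(1+c|v|)^{-n}$. This range therefore contributes
$$\frac{\hat\phi(0)}{2\pi}\int e^{-iv2^{-k}x}\,\tilde\chi(-i\mu v)\,dv+o(1)=\frac{\hat\phi(0)}\mu\,\chi\Big(\frac x{\mu2^k}\Big)+o(1)$$
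as $k\to\infty$, uniformly in $x$ and $\delta$. There are two such functions with $\phi_-\le1_{(0,1)}$, $1_{[0,1]}\le\phi_+$ and $\hat\phi_\pm(0)=1\pm1/4$, namely the Beurling--Selberg functions \cite{Vaaler}. Apply the above to $\phi_\pm$, with $\delta=|J|$ and $x$ the left endpoint of $J$, and take $A$ and $k_0$ large.
\end{proof}

To use Lemma \ref{local} we split the integrand according to the scale on which it varies, by the stopping argument of Calder\'on and Zygmund.

\begin{lemma}\label{cz}
There is $c_0\in(0,1)$, depending only on $\alpha$, with the following property. If $f$ is real and $\|f\|_\alpha\le1$, then $\{f\ne0\}$ is covered by a family $\J$ of disjoint intervals of length less than $1$ such that, for each $J\in\J$,
$$|f|\le2^\alpha|J|^\alpha\ \text{ on }J,\qquad|f|\ge\tfrac12|J|^\alpha\ \text{ on an interval }J'\subset J\text{ of length }c_0|J| .$$
In particular $|J|^{1+\alpha}\le C\int_J|f|$.
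\end{lemma}

\begin{proof}
Let $\J$ consist of the maximal half-open dyadic intervals with $\sup_J|f|>|J|^\alpha$. They have length less than $1$ and cover $\{f\ne0\}$. Maximality gives the upper bound. Rescale $J$ to $[0,1)$ and divide $f$ by $|J|^\alpha$. The resulting function $F$ satisfies $1<\sup|F|\le2^\alpha$, and $F^{(\ell)}$ has H\"older constant at most $1$. Such functions are equicontinuous. This is clear for $\ell=0$. For $\ell\ge1$, $F$ is within $1$ of its Taylor polynomial of degree $\ell$, so the coefficients of that polynomial are bounded, and hence so is $F'$. Equicontinuity provides $J'$.
\end{proof}

We also need a Borel--Cantelli lemma for dyadic time windows. The correlation bound in its proof is the one of Dembo, Kagan and Shepp \cite{DKS}.

\begin{lemma}\label{bc}
Let $Y_k$ be non-negative and uniformly bounded, with $Y_k$ a function of $(\xi_t:2^{k-4}\le t\le2^{k+4})$. If $\sum_k\E Y_k=\infty$, then $\sum_kY_k=\infty$ almost surely.
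\end{lemma}

\begin{proof}
Let $j\ge k+8$, and cut $[0,2^{j-4}]$ into $N=2^{j-k-8}$ intervals of length $2^{k+4}$. The increment processes on these intervals are independent and identically distributed, and $Y_j$ is unchanged when they are permuted. The conditional expectations of $Y_j-\E Y_j$ given each of them are projections onto mutually orthogonal subspaces, and have equal norms. By Bessel's inequality each has variance at most $\operatorname{Var}(Y_j)/N$. Since $Y_k$ depends only on the first increment process,
$$|\operatorname{Cov}(Y_k,Y_j)|\le C2^{-|j-k|/2}(\E Y_k\,\E Y_j)^{1/2}.$$
For $|j-k|<8$ this bound is immediate. Summing it gives $\operatorname{Var}(\sum_{k\le K}Y_k)\le C\sum_{k\le K}\E Y_k$, and Chebyshev's inequality finishes the proof.
\end{proof}

We can now construct the test. It is the expected occupation measure of the part of the path which follows the law of large numbers:
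\begin{equation}\label{m}
m(dy)=\int_1^\infty\P\big(\xi_t\in dy,\ \mu t/2\le\xi_t\le2\mu t\big)\,dt .
\end{equation}
The idea is as follows. At times of order $2^k$, the bumps of $f$ that are wider than $\eps_k$ are seen as under Lebesgue measure. The narrower ones have height $O(\eps_k^\alpha)$, so by \eqref{eps} they contribute a bounded amount however the process meets them.

\begin{proof}[Proof of Theorems \ref{A}\textup{(a)} and \ref{B}, Sufficiency from a Fixed Starting Point]
Let $f\ge0$ with $\|f\|_\alpha\le1$, and let $\J$ be as in Lemma \ref{cz}. Put $\delta_k=A\eps_k$ and $B_k=[\mu2^{k-1},\mu2^{k+2}]$. Increase $k_0$ so that $\delta_k\le1$ and $B_k+[-1,1]\subset[\mu2^{k-3},\mu2^{k+3}]$ for $k\ge k_0$. All sums below are over $k\ge k_0$. Define
$$\J_k=\{J\in\J:J\cap B_k\ne\emptyset,\ c_0|J|\ge5\delta_k\},\qquad b_k=\sum_{J\in\J_k}|J|^{1+\alpha}.$$
Each $\J_k$ is finite. With $f_k=f\wedge(10\delta_k/c_0)^\alpha$, Lemma \ref{cz} gives
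\begin{equation}\label{split}
f\le f_k+2^\alpha\sum_{J\in\J_k}|J|^\alpha1_J\qquad\text{on }B_k .
\end{equation}
Put $Z_k=\int_{2^k}^{2^{k+1}}f_k(\xi_t)\,dt$, so that $0\le Z_k\le C2^k\eps_k^\alpha$. For $2^k\le t\le2^{k+1}$ the constraint in \eqref{m} implies $\xi_t\in B_k$. By \eqref{split} and Lemma \ref{local}(b),
\begin{equation}\label{upper}
m(f)\le C+\sum_k\E Z_k+C\sum_kb_k .
\end{equation}

\emph{Step 1: if $\sum b_k=\infty$, then $I(f)=\infty$ almost surely.} For $J\in\J_k$ let $J''$ be the middle fifth of $J'$, so that $|J''|\ge\delta_k$. Let $\psi_J$ be a rescaled copy of a fixed smooth bump with values in $[0,1]$, supported in the interior of $J'$ and equal to $1$ on its middle three fifths. Set
$$h=\sum_{J\in\J_k}|J|^\alpha1_{J''},\qquad H=\sum_{J\in\J_k}|J|^\alpha\psi_J,\qquad Y_k=\int_0^\infty\chi(2^{-k}t)\,h(\xi_t)\,dt .$$
Then $h\le2f$, $\|H\|_\alpha\le C$ and $\int H\le b_k$. By Lemma \ref{local}(b), $\E Y_k=W_k(h)\ge cb_k$.

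Whenever $|y-y'|\le\delta_k$ we have $h(y)\le H(y')$, and consequently also $Uh(y)\le UH(y')$. Partition $\R$ into intervals of length $\delta_k$. On each of them $\sup h\,Uh\le\inf H\,UH$, and $W_k$ has mass at most $2\delta_k/\mu$. The Markov property and Lemma \ref{energy} now give
$$\E Y_k^2\le2\int h\,Uh\,dW_k\le\frac4\mu\int H\,UH\,dx\le C(b_k+b_k^2).$$
By \eqref{pz}, $\E[Y_k\wedge1]\ge c\,(b_k\wedge1)$. These expectations have an infinite sum, so $\sum Y_k=\infty$ almost surely by Lemma \ref{bc}. As $\sum Y_k\le CI(f)$, Step 1 follows.

\emph{Step 2: $m$ is a test on $C^\alpha$.} If $m(f)<\infty$, then $I(f)<\infty$, because $f$ is bounded and the constraint in \eqref{m} almost surely holds for all large $t$. If $m(f)=\infty$, one of the series in \eqref{upper} diverges. If it is $\sum b_k$, apply Step 1. If it is $\sum\E Z_k$, note that the $Z_k$ are uniformly bounded by \eqref{eps}, so that $I(f)\ge\sum Z_k=\infty$ by Lemma \ref{bc}. This proves Theorem \ref{A}(a).

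\emph{Step 3: under \eqref{D}, the equivalence \eqref{T} holds.} By \eqref{kappa}, \eqref{D} implies \eqref{W}, so Steps 1 and 2 apply. Now $\sum\E Z_k<\infty$ by \eqref{eps}. Together with \eqref{upper} this shows that $I(f)<\infty$ almost surely if and only if $\sum b_k<\infty$. On the other hand, \eqref{split} and Lemma \ref{cz} give
$$\int_{B_k}f\le C2^k\eps_k^\alpha+Cb_k,\qquad b_k\le C\int_{B_k+[-1,1]}f .$$
The $B_k$ cover a half-line, and the sets $B_k+[-1,1]$ have bounded overlap. Hence $\sum b_k<\infty$ if and only if $\int_0^\infty f<\infty$. This completes the proof of Theorem \ref{B}.
\end{proof}

The same decomposition gives the key renewal theorem, once the bounds on $W_k$ are summed over $k$.

\begin{proof}[Proof of Theorem \ref{C}, Sufficiency of \eqref{D}]
For an interval $J$ of length $\delta\in(0,1]$, let $k(J)$ be the least $k\ge0$ with $\eps_k<\delta$. We claim that
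\begin{equation}\label{tail}
\sum_{k\ge k(J)}W_k(J)\le C\delta .
\end{equation}
Since $1/\rho(2^{k(J)})\le\eps_{k(J)}<\delta$, we have $2^{k(J)}|\Psi(\theta)|>1$ for $1\le|\theta|\le1/\delta$. On this range $\sum_{k\ge k(J)}\Lambda_k\le C\Lambda_{k(J)}$, and by Lemma \ref{local}(a) the integral of $\Lambda_{k(J)}$ over the range is at most $C$.

A rescaled Fej\'er kernel gives a function $\phi\ge1_J$ with $\int\phi\le C\delta$ and $\hat\phi$ supported in $[-1/\delta,1/\delta]$. Fix a real Schwartz function $\zeta$ with $\hat\zeta=1$ on $[-1,1]$, and write $\phi=\phi*\zeta+(\phi-\phi*\zeta)$. Since $\sum_kW_k\le CU$ and $U|\zeta|$ is bounded by \eqref{hit}, the first term contributes at most $C\delta$ to $\sum_{k\ge k(J)}W_k(\phi)$. The Fourier transform of the second term is bounded by $C\delta$ and supported in $1\le|\theta|\le1/\delta$. By Fourier inversion and the preceding paragraph, it also contributes at most $C\delta$. This proves \eqref{tail}.

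Now let $\|g\|_\alpha\le1$, and apply Lemma \ref{cz} to $g$. If $J\in\J$ and $0\le k<k(J)$, then $|J|\le\eps_k$, so $|g|\le2^\alpha\eps_k^\alpha$ on $J$. Since $W_k(\R)\le C2^k$,
$$W_k(|g|)\le C2^k\min\big(\eps_k^\alpha,\sup|g|\big)+2^\alpha\sum_{J\in\J:\,k(J)\le k}|J|^\alpha W_k(J).$$
We sum over $k\ge0$, use \eqref{tail}, and add the contribution of the times $t\le1$. The same argument applies to every translate of $g$, and so
\begin{equation}\label{master}
\sup_xU|g|(x)\le\sup|g|+C\sum_{k\ge0}2^k\min\big(\eps_k^\alpha,\sup|g|\big)+C\int|g| .
\end{equation}

An integrable $f\in C^\alpha$ is uniformly continuous and therefore vanishes at $\pm\infty$. The functions $g_N=f\cdot(1-\omega(\cdot/N))$ have bounded $C^\alpha$ norms and tend to $0$ uniformly and in $L^1$. By \eqref{master}, \eqref{eps} and dominated convergence, $\sup_xU|g_N|(x)\to0$. The function $f-g_N$ is continuous with compact support, so (R2) gives $U(f-g_N)(-x)\to\mu^{-1}\int(f-g_N)$ as $x\to\infty$. Letting $N\to\infty$ proves the theorem.
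\end{proof}

\begin{thebibliography}{99}

\bibitem{BDK} S. Baguley, L. D\"oring, A. E. Kyprianou: ``General path integrals and stable SDEs.'' arXiv:2012.07406.

\bibitem{BF} C. Berg, G. Forst: ``Potential theory on locally compact abelian groups.'' Springer, 1975.

\bibitem{Bertoin} J. Bertoin: ``L\'evy processes.'' Cambridge University Press, 1996.

\bibitem{Boyer} J.-B. Boyer: ``The speed of convergence in the renewal theorem.'' arXiv:1506.07625.

\bibitem{BM} H. Brezis, P. Mironescu: ``Gagliardo--Nirenberg inequalities and non-inequalities: the full story.'' Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35, pp. 1355--1376, 2018.

\bibitem{Bucy} R. S. Bucy: ``Recurrent sets.'' Ann. Math. Statist. 36, pp. 535--545, 1965.

\bibitem{Carlsson} H. Carlsson: ``Remainder term estimates of the renewal function.'' Ann. Probab. 11, pp. 143--157, 1983.

\bibitem{CD} K. L. Chung, C. Derman: ``Non-recurrent random walks.'' Pacific J. Math. 6, pp. 441--447, 1956.

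\bibitem{DKS} A. Dembo, A. Kagan, L. A. Shepp: ``Remarks on the maximum correlation coefficient.'' Bernoulli 7, pp. 343--350, 2001.

\bibitem{DK} L. D\"oring, A. E. Kyprianou: ``Perpetual integrals for L\'evy processes.'' J. Theoret. Probab. 29, pp. 1192--1198, 2016. arXiv:1501.00645.

\bibitem{EM} K. B. Erickson, R. A. Maller: ``Generalised Ornstein--Uhlenbeck processes and the convergence of L\'evy integrals.'' S\'eminaire de Probabilit\'es XXXVIII, 2005.

\bibitem{Feller} W. Feller: ``An introduction to probability theory and its applications,'' Vol. II, 2nd ed. Wiley, 1971.

\bibitem{KS} M. Kolb, M. Savov: ``A characterization of the finiteness of perpetual integrals of L\'evy processes.'' Bernoulli 26, pp. 1453--1472, 2020. arXiv:1903.03792.

\bibitem{PS} S. C. Port, C. J. Stone: ``Potential theory of random walks on Abelian groups.'' Acta Math. 122, pp. 19--114, 1969.

\bibitem{Stone} C. Stone: ``On absolutely continuous components and renewal theory.'' Ann. Math. Statist. 37, pp. 271--275, 1966.

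\bibitem{Vaaler} J. D. Vaaler: ``Some extremal functions in Fourier analysis.'' Bull. Amer. Math. Soc. 12, pp. 183--216, 1985.

\end{thebibliography}
\end{document}
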